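\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tw}{tw}

\title{The kernel of the emerging giant in percolation\\ on high-girth expanders and the hypercube}
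\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation at $p=(1+\epsilon)/(d-1)$ on an arbitrary $d$-regular expander of high girth. Krivelevich, Lubetzky and Sudakov (2020) determined the local statistics of its giant component. We determine its global structure as $\epsilon\to0$, by comparing its kernel to a random cubic graph. The two are always local--global equivalent, and if $\epsilon\log n\to0$ they can be coupled to be isomorphic up to a vanishing fraction of their edges. No such coupling exists if $\epsilon\log n\to\infty$. The same method applies to the hypercube, all the way down to its critical window, once subcritical clusters are contracted. As an application, the treewidth of the percolated expander is asymptotic to that of a random cubic graph.
\end{abstract}

\section{Introduction}

Let $\cG$ be a $d$-regular graph on $n$ vertices. It is a $(b,d)$-expander if each set $S$ of at most $n/2$ vertices sends at least $b|S|$ edges to its complement. We write $\cG_p$ for the random subgraph that keeps every edge independently with probability $p$. Our question is how much of the host $\cG$ can still be seen in the giant component of $\cG_p$ when that component has just emerged.

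For expanders of diverging girth, Alon, Benjamini and Stacey~\cite{ABS} located the threshold for a giant component at $1/(d-1)$. Krivelevich, Lubetzky and Sudakov~\cite{KLS} then showed that the giant and its 2-core have the same asymptotic size and degree distribution as when $\cG$ is a random regular graph (for which see~\cite{Pittel,NP}). These are local quantities. For global ones, such as the size of a smallest separator, they found the order of magnitude, and they gave examples in which the second largest component is polynomially large; see~\cite{DK} for conditions that rule this out.

In the Erd\H os--R\'enyi graph the global structure is known. The \emph{kernel} $K(H)$ of a multigraph $H$ is obtained from its 2-core by suppressing the vertices of degree 2. A component of the 2-core that is a cycle becomes a vertex with a loop, which we call a \emph{ring}. By work of \L uczak~\cite{Luczak}, refined by Ding, Kim, Lubetzky and Peres~\cite{DKLP}, the kernel of $G(n,\frac{1+\epsilon}n)$ with $n^{-1/3}\ll\epsilon\ll1$ is essentially a random cubic graph on $\frac43\epsilon^3n$ vertices. This rests on the symmetry of the complete graph, which makes the kernel uniform given its degrees. A fixed sparse host has no such symmetry. Near-critical results for such hosts have concerned component sizes~\cite{Nachmias,HN} and the scaling limit inside the critical window~\cite{BBN}, where each component has a bounded kernel. For the hypercube, Anastos~\cite{Anastos} describes heuristically a 2-core resembling a subdivided, almost cubic graph.

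We show that the random cubic graph appears even without this symmetry. Fix $d\ge3$ and $b>0$, and let $\cG$ run through a sequence of $d$-regular $(b,d)$-expanders with
\begin{equation}\label{eq:setting}
p=\frac{1+\epsilon}{d-1}\,,\qquad 0<\epsilon\to0\,,\qquad \operatorname{girth}(\cG)\ge24\log_{d-1}(1/\epsilon)\,.
\end{equation}
Let $N$ be an even integer with
\[
N\sim\frac{4d(d-1)}{3(d-2)^2}\,\epsilon^3n\,,
\]
and let $\cK_N$ be the random cubic multigraph on $N$ vertices, given by a uniform pairing of $3N$ half-edges.

For a multigraph $K$, every coloring of its vertices with $k$ colors gives a distribution on colored rooted graphs, namely that of the ball of radius $r$ around a uniform vertex. Let $\cQ_{r,k}(K)$ be the set of all these distributions. Two sequences of graphs are \emph{local--global equivalent}~\cite{BR,HLS} if, for all $r$ and $k$, the Hausdorff distance between their sets $\cQ_{r,k}$, with respect to total variation, tends to $0$. Such sequences asymptotically share their independence ratio, their normalized bisection width and maximum cut, and the value of every other optimization problem with a bounded local objective.

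\begin{maintheorem}[the kernel]\label{thm:lg}
Assume~\eqref{eq:setting}. For all fixed $r$ and $k$, the Hausdorff distance between $\cQ_{r,k}(K(\cG_p))$ and $\cQ_{r,k}(\cK_N)$ tends to $0$ in probability.
\end{maintheorem}

Closer to criticality the two graphs are almost isomorphic. Let $\dist(K,K')$ be the least number of insertions and deletions, of edges or of isolated vertices, that turn $K$ into a copy of $K'$.

\begin{maintheorem}[coupling]\label{thm:coupling}
Assume~\eqref{eq:setting}.
\begin{enumerate}[(i)]
\item If $\epsilon\log n\to0$, there is a coupling in which $\dist(K(\cG_p),\cK_N)=o(N)$ with high probability (w.h.p.).
\item If $\epsilon\log n\to\infty$, then in every coupling $\dist(K(\cG_p),\cK_N)\ge N/4$ w.h.p.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The host need not be transitive, it may be bipartite, and $b$ may be any positive constant. Theorem~\ref{thm:lg} applies to every family of regular expanders whose girth diverges, provided $\epsilon\to0$ slowly enough. Since $\cK_N$ is an expander w.h.p.~\cite{Bollobas}, it also shows that all but $o(N)$ vertices of $K(\cG_p)$ lie in one component.
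\end{remark}

\begin{remark}
The girth assumption is best possible up to the constant. If every vertex lies on a cycle of length at most $\log_{d-1}(1/\epsilon)$, then short cycles alone contribute far more than $N$ edges to the kernel.
\end{remark}

For the same reason, on the hypercube $\{0,1\}^d$ the short cycles must be collapsed first. Let $n=2^d$, and as in~\cite{BCHSS} let $p_c$ be the value at which the expected cluster size is $\lambda n^{1/3}$, for a small fixed $\lambda>0$. The critical window has relative width $n^{-1/3}$.

\begin{maintheorem}[the hypercube]\label{thm:cube}
Let $\cG=\{0,1\}^d$ and $p=(1+\epsilon)p_c$ with $n^{-1/3}\ll\epsilon\ll1/(d\log d)$, and let $N\sim\frac43\epsilon^3n$ be even. Let $M\to\infty$ slowly enough, and let $\Gamma$ be the simple graph obtained from $\cG_p$ by contracting the clusters of the subcritical graph $\cG_{(1-M\epsilon)p}\subset\cG_p$. Then there is a coupling in which $\dist(K(\Gamma),\cK_N)=o(N)$ w.h.p.
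\end{maintheorem}

In \S\ref{sec:tw} we return to separators, and show that under~\eqref{eq:setting} the treewidth of $\cG_p$ is asymptotic to that of $\cK_N$ (Corollary~\ref{cor:tw}). Our results do not cover fixed $\epsilon$, and Theorem~\ref{thm:coupling} leaves open the case $\epsilon\asymp1/\log n$.

\subsubsection*{Main techniques.}
We expose a slightly subcritical graph, contract its clusters, and sprinkle the remaining edges. If the sprinkled edges had independent uniform endpoints, the kernel would be a configuration model. Blanc-Renaudie, Broutin and Nachmias~\cite{BBN} made a comparison of this kind inside the critical window, where all pairs of large clusters share about the expected number of host edges. Above the window most pairs may share none. We therefore replace the sprinkled edges gradually and follow the expectation of a Lipschitz function of the kernel, in the spirit of the interpolation method~\cite{BGT}.

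The main step is to compare the effect of one host edge with that of one uniformly placed edge. A host edge that changes the kernel typically completes a path of length about $1/\epsilon$. We show that a stretch of $\ell\ll1/\epsilon$ steps of this path can be treated as a non-backtracking walk independent of everything else. Van der Hofstad and Nachmias~\cite{HN} randomized the beginning of a path in this way to bound connection probabilities from above. Here we need an asymptotic identity, valid for arbitrary Lipschitz functions of the kernel. If the walk mixes within $\ell$ steps, Kantorovich duality yields a coupling. If it does not, the spectral gap still suffices for local optimization problems, because their response to a new edge is close to a matrix of small factorization norm.

\section{Interpolating between the host and a random graph}\label{sec:interp}

In this section $d\ge3$ may grow, $q=d-1$, $\epsilon\to0$ and $\epsilon^3n\to\infty$. Let $s_j$ be the largest number of paths of length $j$ between two vertices of $\cG$, and $c_j$ the largest number of oriented cycles of length $j$ through a vertex. We assume that $p$ and two integers $\ell\le R$ satisfy
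\begin{gather}
\ell\to\infty\,,\qquad\ell\epsilon\to0\,,\qquad R\epsilon=O(1)\,,\qquad(pq)^\ell\to1\,,\qquad(pq)^R=O(1)\,,\label{eq:scales}\\
\sum_{j\le R}j^2s_jq^{-j}=O(1)\,,\qquad\ell\sum_{j\le2R}j^5c_jq^{-j}\to0\,.\label{eq:cycles}
\end{gather}
Fix an integer $M\ge3$. Implicit constants may depend on $M$ unless we say otherwise. Put
\[
p_0=(1-M\epsilon)p\,,\qquad a=\log\frac{1-p_0}{1-p}=O(\epsilon/d)\,,\qquad\kappa=\frac{da}{1-p_0}=O(\epsilon)\,.
\]
A directed edge $h$ of $\cG$ has tail $h^-$ and head $h^+$. We use freely the van den Berg--Kesten (BK) inequality and the Mecke formula for Poisson processes.

\subsection{The model}
For $\alpha,\alpha'\ge0$ with $\alpha+\alpha'\le a$, let $\Omega$ be the multigraph on $V(\cG)$ with the following independent edges.
\begin{itemize}
\item Each edge of $\cG$ is \emph{old} with probability $p_0$.
\item Each edge of $\cG$ has a Poisson$(\alpha)$ number of \emph{sprinkled} copies.
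\item For each ordered pair $(h,h')$ of directed edges, $h^-$ and $h'^-$ are joined by a Poisson number of \emph{distant} edges, with mean $\alpha'/(2dn(1-p_0))$. These are \emph{active} if neither $h$ nor $h'$ is old.
\end{itemize}
Sprinkled and distant edges are called \emph{new}. On average, at most $\kappa$ of them meet a given vertex. A \emph{blob} is a component of the old edges. Let $\Gamma$ be the simple graph on the blobs in which two distinct blobs are adjacent if a sprinkled edge or an active distant edge joins them. Write $\Gamma_0$ for the case $(\alpha,\alpha')=(a,0)$ and $\Gamma_1$ for the case $(0,a)$. Thus $\Gamma_0$ is $\cG_p$ with the clusters of $\cG_{p_0}$ contracted.

A path or cycle in $\Omega$ is \emph{near} if it has at most $R$ edges and none is distant; otherwise it is \emph{far}. A cycle is \emph{heavy} if it has at least three new edges. A \emph{lollipop} from $v$ is a path from $v$, possibly trivial, together with a heavy cycle that meets it exactly in its last vertex. We assume that, uniformly in $\alpha,\alpha'$ and distinct vertices $u,v,w$,
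\begin{align}
\P(\text{there is a lollipop from }v)&=O(\epsilon)\,,\tag{H1}\label{H1}\\
\P(\text{a far path joins $u$ and $v$})&=O(\epsilon^2)\,,\tag{H2}\label{H2}\\
\P(\text{some tree in $\Omega$ joins each two of $u,v,w$ by a far path})&=O(\epsilon^3)\,.\tag{H3}\label{H3}
\end{align}
All assumptions of this section are verified in \S\ref{sec:exp} for expanders and in \S\ref{sec:cube} for the hypercube.

Let $P$ be the transition matrix of the non-backtracking walk on directed edges. Fix a distribution $\nu$ on the integers in $[\ell/3,\ell]$ and put $W=\sum_t\nu(t)P^{t-1}$. Let $\Pi$ be the matrix with all entries $1/(dn)$, and let $\langle\cdot,\cdot\rangle$ be the entrywise inner product.

Let $f$ be 1-Lipschitz with respect to $\dist$, and let $F=f(K(\Gamma))$. Denote by $\Delta(x,y)$ the change in $F$ when the blobs of $x$ and $y$ are made adjacent; it is $0$ if they are equal or already adjacent. Adding an edge to a multigraph moves its kernel by at most $10$, so $|\Delta|\le10$. Set
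\[
X(h,h')=\Delta(h^-,h'^+)\,\one\{\text{neither $h$ nor $h'$ is old}\}\,.
\]

\begin{proposition}\label{prop:main}
Uniformly in $f$, $\alpha$ and $\alpha'$,
\[
\frac{\partial\,\E F}{\partial\alpha}=\frac{\E\langle W,X\rangle}{2(1-p_0)}+o(\epsilon^2dn)\,,\qquad
\frac{\partial\,\E F}{\partial\alpha'}=\frac{\E\langle\Pi,X\rangle}{2(1-p_0)}\,.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:main}}
If $\Delta(x,y)\ne0$, then the blobs of $x$ and $y$ are either at distance at least two in one component of $\Gamma$, or in two different components that both contain cycles. Hence $x\neq y$, and $\Omega$ contains a \emph{witness}: an $x$--$y$ path with at least two new edges, or a pair of vertex-disjoint lollipops from $x$ and $y$. Let $\cU_{xy}$ be the event that a witness exists.

By~\eqref{eq:scales}, a given path of $\cG$ of length $j\le2R$ is present, using old and sprinkled edges of which at least $i\le3$ are sprinkled, with probability $O((j\epsilon)^iq^{-j})$.

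\begin{claim}\label{clm:basic}
The following bounds hold uniformly.
\begin{enumerate}[(i)]
\item For $i=1,2$, two given vertices are joined by a path with at least $i$ new edges with probability $O(\epsilon^i)$. Moreover, $\P(\cU_{xy})=O(\epsilon^2)$.
\item A given vertex is connected to a uniformly chosen one with probability $O(\epsilon^2)$.
\item If $\pi$ is a path in $\cG$ of length $j\le R$, then $\P(\pi\text{ is present},\,\cU_{xy})=O(j^4q^{-j}\epsilon^2)$.
\item For every vertex $z$, $\P(\text{a distant edge meets }z,\,\cU_{xy})=O(\epsilon^3)$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), use~\eqref{eq:cycles} for near paths, \eqref{H2} for far paths, and~\eqref{H1} with BK for lollipops. For (ii), near paths contribute $O(R/n)=O(\epsilon^2)$, and far ones are covered by~\eqref{H2}.

For (iii), let $Z=V(\pi)\cup\{x,y\}$. Call an \emph{arm} either a lollipop from a vertex of $Z$, or a path that joins two vertices of $Z$ and has a new edge. An arm exists with probability $O(j^2\epsilon)$. Choose a copy of $\pi$ in $\Omega$, delete its edges from the witness, and cut what remains at $Z$. If the copy has no new edge, we are left with two edge-disjoint arms, or with a path between vertices of $Z$ that has two new edges. If it has one, we are left with at least one arm. If it has more, we ignore the witness. By BK the three cases contribute $O(q^{-j})\,(j^4\epsilon^2+j\epsilon\cdot j^2\epsilon+j^2\epsilon^2)$.

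By the Mecke formula, the probability in (iv) is at most $\kappa$ times the probability that $\cU_{xy}$ holds after adding an edge $zw$ with $w$ uniform. This requires that, before the addition, either $\cU_{xy}$ held, or $w$ was connected to one of $x,y,z$, or there were disjoint lollipops from $w$ and from one of $x,y$. Each has probability $O(\epsilon^2)$.
\end{proof}

Choose $t\sim\nu$ and then a uniform non-backtracking walk $\gamma=(h_1,\dots,h_t)$, independently of $\Omega$. Its vertices are $x=z_0,z_1,\dots,z_t=y$. Let $H=H(\gamma)$ be $\Omega$ without the old and sprinkled copies of the edges of $\gamma$. Call $\gamma$ \emph{tame} if it is self-avoiding, no distant edge meets it, and no near path in $H$ joins two of its vertices.

\begin{claim}\label{clm:tame}
$\P(\gamma\text{ is not tame},\,\cU_{xy})=o(\epsilon^2)$.
\end{claim}
\begin{proof}
The walk intersects itself with probability at most $\ell\sum_{j\le\ell}c_jq^{-j}=o(1)$, independently of $\Omega$. Distant edges contribute $O(\ell\epsilon^3)$ by Claim~\ref{clm:basic}(iv). In the remaining case, a near path in $H$ forms with a segment of $\gamma$ a cycle of $\cG$, of some length $j\le2R$. There are at most $\ell$ choices for the start of the segment, $c_j$ for the cycle, and $j$ for the length $i$ of the segment. The walk follows the segment with probability at most $q^{-i}$. By Claim~\ref{clm:basic}(iii) the total is $O(\epsilon^2\ell\sum_{j\le2R}j^5c_jq^{-j})=o(\epsilon^2)$.
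\end{proof}

Call $z_i$ \emph{busy} if its component in $H$ contains a heavy cycle or another vertex of $\gamma$. A \emph{token} is a busy vertex or a sprinkled copy of an edge of $\gamma$. There is a token \emph{at $x$} if $x$ is busy or $h_1$ has a sprinkled copy, and likewise at $y$ with $h_t$. Call $\gamma$ \emph{clean} if it is tame and has no tokens other than possibly the vertices $x$ and $y$. None of these notions depends on which edges of $\gamma$ are old.

\begin{claim}\label{clm:tokens}
For each fixed $\gamma$, the probability that it is tame, has tokens at $x$ and at $y$, and has at least three tokens in all, is $O(\ell\epsilon^3)$.
\end{claim}
\begin{proof}
We first show that, for $i\le3$, the probability that $\gamma$ is tame and $i$ given vertices of it are busy is $O(\epsilon^i)$. Group these vertices by their components in $H$. By tameness, all paths in $H$ between vertices of $\gamma$ are far. A group of size one has a lollipop, or a far path to another vertex of $\gamma$, which has probability $O(\epsilon+\ell\epsilon^2)=O(\epsilon)$. Groups of size two and three are covered by~\eqref{H2} and~\eqref{H3}. Different groups use disjoint edges, so BK applies.

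The sprinkled copies on $\gamma$ are independent of $H$, and each costs a factor $a=O(\epsilon)$. Finally, there are $O(\ell)$ choices for the three tokens.
\end{proof}

For clean $\gamma$, let $\Delta^\gamma$ be the value of $\Delta(x,y)$ when no edge of $\gamma$ is old. In that configuration the vertices $z_1,\dots,z_{t-1}$ lie in distinct tree components of $\Gamma$, which avoid $x$ and $y$. Making some of $h_1,\dots,h_{t-1}$ old only glues these trees to each other or to the blob of $x$. This does not affect any kernel, so
\begin{equation}\label{eq:clean}
\Delta(x,y)=\Delta^\gamma\qquad\text{if $\gamma$ is clean and $h_t$ is not old.}
\end{equation}
Put $J=\E[\Delta^\gamma;\gamma\text{ is clean}]$. This is $O(\epsilon^2)$, also conditionally on $t$.

\begin{claim}\label{clm:walk}
$\E[\Delta(x,y);\,h_1,h_t\text{ are not old}]=(1-p_0)^2J+o(\epsilon^2)$.
\end{claim}
\begin{proof}
Clean walks give the main term, by~\eqref{eq:clean}. By Claim~\ref{clm:tame}, it remains to treat the case that $\gamma$ is tame but not clean, $h_1$ and $h_t$ are not old, and $\Delta(x,y)\ne0$. Then there is a token at $x$, as otherwise the component of $x$ in $\Omega$ would contain neither $y$ nor a heavy cycle. Likewise there is one at $y$. By Claim~\ref{clm:tokens} we may assume that there are exactly two tokens. As $\gamma$ is not clean, one of them is a sprinkled copy, say of $h_1$. If the other is the vertex $y$, then again the component of $x$ contains neither $y$ nor a heavy cycle, a contradiction. So it is a copy of $h_t$, and the witness must run along $\gamma$. This has probability at most $a^2p_0^{t-2}=o(\epsilon^2)$.
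\end{proof}

\begin{claim}\label{clm:edge}
For a uniform directed edge $h=(u,y)$, we have $\E\Delta(u,y)=(1-p_0)J+o(\epsilon^2)$.
\end{claim}
\begin{proof}
Fix $t$. If $\Delta(u,y)\neq0$, then $h$ is neither old nor sprinkled. Let $L$ be the number of clean walks of length $t$ that end with $h$ and whose other edges are old. Such a walk starts in the blob of $u$, so by~\eqref{eq:clean},
\[
\E[\Delta(u,y)L]=(p_0q)^{t-1}(1-p_0)\,\E[\Delta^\gamma;\gamma\text{ is clean}\mid t]\,.
\]
Since $(p_0q)^{t-1}\to1$, it suffices to show that $\P(\Delta(u,y)\ne0,\,L\ne1)=o(\epsilon^2)$ and to average over $t$.

Suppose that $L$ counts two walks $\gamma$ and $\gamma'$. Traced backwards, they part at some $z_i$ with $1\le i<t$, which is busy for neither. So the part of $\gamma'$ before $z_i$ lies in the $H(\gamma)$-component of $z_i$, and vice versa. The $H(\gamma)$-component of $z_0$ then uses no edge of $\gamma'$, and is contained in the $H(\gamma')$-component of $z_i$. It therefore contains neither $y$ nor a heavy cycle, and $\Delta(u,y)=0$.

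Now let $L=0$ and $\Delta(u,y)\ne0$, and traverse a witness starting from $u$. There are two cases.

\emph{Case 1: the first $t-1$ edges are old.} Reversed and followed by $h$, they form a self-avoiding walk $\gamma$ from some $x$ to $y$, which is not clean. The rest of the witness lies in $H(\gamma)$, and there are two possibilities. It may consist of a lollipop from $y$ and a disjoint path, with at least two new edges, from $x$ to an inner vertex of $\gamma$; this has probability $O(\ell\epsilon^3)$. Otherwise it is a witness for $\cU_{xy}$. Then $x$ and $y$ are busy, so $\gamma$ is not tame or has a third token. These events are independent of which edges of $\gamma$ are old. By Claims~\ref{clm:tame} and~\ref{clm:tokens}, a union bound over $\gamma$ gives $(p_0q)^{t-1}o(\epsilon^2)$.

\emph{Case 2: one of the first $t-1$ edges is new.} Let $\sigma$ be the part of the witness up to and including its first new edge, and let $w$ be the end of $\sigma$. The expected number of candidates for $\sigma$ is $O(\ell\epsilon)$, and the rest of the witness is edge-disjoint from $\sigma$.

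If the witness is a pair of lollipops, the rest contains a lollipop from $y$ and, disjointly, either a lollipop from $w$ or a path with two new edges from $w$ back to $\sigma$. This has probability $O(\epsilon(\epsilon+\ell\epsilon^2))=O(\epsilon^2)$. If the witness is a path, the rest joins $w$ to $y$. This has probability $O(\epsilon^2)$ if the rest is far, by~\eqref{H2}, and also if $\sigma$ ends with a distant edge, by Claim~\ref{clm:basic}(ii). These possibilities contribute $O(\ell\epsilon^3)$.

Otherwise the witness and $h$ form a cycle of $\cG$ of length at most $2R$ with two sprinkled edges. On average over $h$, this has probability $O(\epsilon^2\sum_{j\le2R}j^2c_jq^{-j})=o(\epsilon^2)$.
\end{proof}

Differentiating with respect to the Poisson intensities gives the formula for $\partial\E F/\partial\alpha'$, and also $\partial\E F/\partial\alpha=\frac12\sum_h\E\Delta(h^-,h^+)$. The left-hand side in Claim~\ref{clm:walk} equals $\E\langle W,X\rangle/(dn)$, so Claims~\ref{clm:walk} and~\ref{clm:edge} complete the proof.\qed

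\begin{corollary}\label{cor:tv}
If $\sum_{h,h'}|W(h,h')-\Pi(h,h')|=o(dn)$, then $\Gamma_0$ and $\Gamma_1$ can be coupled so that $\E\dist(K(\Gamma_0),K(\Gamma_1))=o(\epsilon^3n)$.
\end{corollary}
\begin{proof}
By Claim~\ref{clm:basic}(i), $\E|X(h,h')|=O(\epsilon^2)$ uniformly, so $\E\langle W-\Pi,X\rangle=o(\epsilon^2dn)$. Integrating along $\alpha+\alpha'=a$ gives $\E f(K(\Gamma_1))-\E f(K(\Gamma_0))=o(\epsilon^3n)$, uniformly over 1-Lipschitz $f$. Now apply Kantorovich duality.
\end{proof}

\subsection{The random end}
Let $e(K)$ and $n_3(K)$ count the edges and the degree-3 vertices of $K$. For even $N$, put
\[
\df(K)=|e(K)-\tfrac32N|+|n_3(K)-N|\,.
\]
Let $\chi$ be the maximum over $v$ of the expected size of the blob of $v$. Let $\Gamma^*$ be the multigraph version of $\Gamma_1$, in which loops and parallel edges are kept. We write $O_\P$ for bounds in probability.

\begin{lemma}\label{lem:end}
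If $\chi=O(1/\epsilon)$, then $\Gamma^*$ and $\Gamma_1$ differ in $O_\P(1)$ edges, and there is a coupling in which $\dist(K(\Gamma_1),\cK_N)\le C\df(K(\Gamma_1))+O_\P(1)$, with $C$ an absolute constant.
\end{lemma}
\begin{proof}
Condition on the old edges, and let $\Lambda=\frac\kappa n\sum_A|A|^2$, the sum being over blobs. The expected numbers of loops and of parallel pairs in $\Gamma^*$ are at most $\Lambda$ and $\Lambda^2$. As $\E\Lambda\le\kappa\chi=O(1)$, the first assertion follows.

The endpoints of the edges of $\Gamma^*$ are independent and identically distributed. Given its degrees, $\Gamma^*$ is therefore a uniform pairing. Deleting a leaf with its edge, or suppressing a vertex of degree 2, leaves a uniform pairing of the remaining half-edges. Hence $K(\Gamma^*)$ without its rings is a uniform pairing given its degrees.

Identify as many of its degree-3 vertices as possible with vertices of $\cK_N$. In both graphs, the remaining vertices and half-edges number $O(\df(K(\Gamma^*)))$. Removing two specified half-edges from a uniform pairing, and joining their partners, gives a uniform pairing. So both graphs are within $O(\df(K(\Gamma^*))+1)$ edits of a uniform pairing of the same set of half-edges.
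\end{proof}

\section{High-girth expanders}\label{sec:exp}

Assume~\eqref{eq:setting}. Let $R=\lceil1/\epsilon\rceil$, and let $\ell$ satisfy $\epsilon^{-1/2}\le\ell=o(1/\epsilon)$. Put $\rho=\lfloor(\operatorname{girth}(\cG)-1)/2\rfloor$, so that $1/n\le q^{-\rho}=O(\epsilon^{12})$.

\subsection{Basic estimates}
Distinct non-backtracking walks of length at most $\rho$ from a vertex have distinct ends. Hence $s_j=O(1+q^{j-\rho})$ and $c_j=O(q^{j-\rho})$, which gives~\eqref{eq:cycles}. Condition~\eqref{eq:scales} is clear, and $\chi=O(1/\epsilon)$ since $p_0q\le1-(M-1)\epsilon$.

Take $W=\big(P(I+P)/2\big)^s$ with $s=\lfloor(\ell-1)/2\rfloor$. Its entries are $O(\epsilon^{12})$. By~\cite[Proposition~3.1]{LP}, the restriction of $P$ to the orthogonal complement of the constants is unitarily similar to a block diagonal matrix with triangular blocks of size at most two. Its eigenvalues are $\pm1/q$ and the roots of $qz^2-\mu z+1$, where $\mu\ne d$ is an adjacency eigenvalue of $\cG$. By Cheeger's inequality, these lie in $[-1,1-c]$ or have modulus $q^{-1/2}$, for some $c=c(b,d)>0$. On this set $|z(1+z)/2|$ is bounded away from $1$, so
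\begin{equation}\label{eq:gap}
\|W-\Pi\|_{\mathrm{op}}=O(e^{-c'\ell})\qquad\text{for some }c'=c'(b,d)>0\,.
\end{equation}

\begin{claim}\label{clm:arm}
The probability that $\Omega$ has a path of length $\lfloor R/2\rfloor$ from a given vertex is $O(\epsilon)$. Moreover, \eqref{H1}--\eqref{H3} hold.
\end{claim}
\begin{proof}
Let $\pi_j$ be the maximum, over $v$ and over edges $e$ of $\cG$ at $v$, of the probability that a path of length $j$ starts at $v$ and avoids the copies of $e$. Without the last restriction the probability is at most $2\pi_j$. Consider the first step, and apply Harris's inequality to the events that the neighbors of $v$ have continuations avoiding $v$. This gives
\[
\pi_j\le1-\big(1-(p_0+a)\pi_{j-1}\big)^q+2\kappa\pi_{j-1}\le(1+O(\epsilon))\pi_{j-1}-c\,\pi_{j-1}^2
\]
for some $c>0$. As $\pi_j$ is non-increasing, $\pi_j=O(\epsilon+1/j)$.

The expected number of lollipops from $v$ with at most $R$ edges is $O(R^2q^{-\rho}+R^3\epsilon/n)=O(\epsilon^{10})$. The expected number of $u$--$v$ paths of length at most $R$ with a distant edge is $O(R^2\epsilon/n)=O(\epsilon^{10})$. Apart from these, the events in \eqref{H1}, \eqref{H2} and \eqref{H3} yield respectively one, two and three edge-disjoint paths of length $\lfloor R/2\rfloor$ from the given vertices. Apply BK.
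\end{proof}

The first bound of the claim also holds in $\cG_p$, with a constant that does not involve $M$. We write $\rk$ for the cycle rank, that is, edges minus vertices plus components. It is unchanged by passing to the kernel.

\begin{lemma}\label{lem:count}
We have $\E\df(K(\cG_p))=o(N)$, and the 2-core of $\cG_p$ has expected size $O(\epsilon^2n)$. Moreover, with $C$ independent of $M$,
\[
\E\dist(K(\cG_p),K(\Gamma_0))\le CN/\sqrt M+o(N)\,.
\]
\end{lemma}
\begin{proof}
We begin with $\E\rk(\cG_p)=\sum_v(pd/2-1+\E[1/|\cC_v|])$, where $\cC_v$ is the cluster of $v$. Percolate the $d$-regular tree, and explore the cluster of its root until $\lceil\epsilon^{-4}\rceil$ vertices are found or the cluster is exhausted. Project to $\cG$ by a covering map sending the root to $v$, composed with a uniform automorphism of the rooted tree.

Two given tree vertices have the same image with probability at most $q^{-\rho}$. Indeed, this requires one of them to be more than $\rho$ steps below their common ancestor, and then at most one choice of its last $\rho$ steps works. So with probability $1-O(\epsilon^4)$ the projection is injective on the explored vertices and their neighbors, and the explorations in the tree and in $\cG$ can be coupled to agree. Thus $\E[1/|\cC_v|]$ is within $O(\epsilon^4)$ of its value on the tree.

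On the tree, finite clusters contribute zero to the expectation of $\frac12\deg(v)-1+1/|\cC_v|$, by the mass transport principle. What remains is the excess density computed in~\cite{KLS}, which equals
\[
\sum_{j\ge3}(j/2-1)\,\P(\operatorname{Bin}(d,p\zeta)=j)\sim\frac{N}{2n}\,.
\]
Here $\zeta\sim2\epsilon q/(q-1)$ is the survival probability of a $\operatorname{Bin}(q,p)$ branching process. By bounded differences, the variance of $\rk(\cG_p)$ is $O(n)=o(N^2)$. Hence $\E|\rk(\cG_p)-N/2|=o(N)$.

Call $v$ \emph{spoiled} if its ball of radius $R$ in $\cG_p$ contains a cycle. This has probability $O(\epsilon^{10})$. An unspoiled vertex of degree $j$ in the 2-core starts $j$ edge-disjoint paths of length $\lfloor R/2\rfloor$. So in expectation the 2-core has $O(\epsilon^2n)$ vertices, of which $O(\epsilon^4n)$ have degree at least 4. For fixed $L$, the expected number of cycles of length at most $LR$ is $o(N)$, and the expected number of components of the 2-core with more than $LR$ vertices is $O(N/L)$. Thus the kernel has $o(N)$ components in expectation, rings included. With the estimate on the rank, this gives $\E\df(K(\cG_p))=o(N)$.

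Given $\cG_p$, each of its edges is not old with probability $M\epsilon$, independently. Let $B$ be the set of kernel edges whose paths contain at most two such edges. Then $K(\Gamma_0)$ is the kernel of a graph obtained from $K(\cG_p)$ by contracting or deleting edges of $B$. As the degrees are bounded, the two kernels are at distance $O(|B|)$.

Let $\delta=1/(2\sqrt M)$. A kernel edge of length at most $\delta R$ with an unspoiled end has four edge-disjoint paths of length $\lfloor R/2\rfloor$ leaving its ends. The expected number of such edges is $O(n\delta R\epsilon^4)=O(\delta N)$. A longer edge lies in $B$ with probability $O(e^{-M\delta/2})$. None of these constants depends on $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lg}}
Take $\ell=\lceil\epsilon^{-1/2}\rceil$, and fix $r$ and $k$. For a multigraph $K$, let $K^\flat$ be obtained by deleting the vertices of degree more than 3. For a coloring $\omega:V(K)\to[k]$, let $S(K,\omega)$ be the vector listing $e(K)$, $n_3(K)$, and the number of colored $r$-balls of each isomorphism type in $K^\flat$. For a function $\Phi$ that is 1-Lipschitz in the $\ell_1$ norm, and for fixed $\beta\ge1$, put
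\[
f_\Phi(K)=\min_\omega\Phi(S(K,\omega))\,,\qquad f_{\Phi,\beta}(K)=-\frac1\beta\log\sum_\omega e^{-\beta\Phi(S(K,\omega))}\,.
\]
Both functions are Lipschitz, with constants depending only on $r$ and $k$. They differ by at most $|V(K)|\beta^{-1}\log k$.

\begin{lemma}\label{lem:gibbs}
$\E f_{\Phi,\beta}(K(\Gamma_1))-\E f_{\Phi,\beta}(K(\Gamma_0))=o(N)$, uniformly in $\Phi$.
\end{lemma}
\begin{proof}
For a matrix $Y$, let $\gamma_2(Y)$ be the least value of $\max_x\|u_x\|\max_y\|v_y\|$ over all factorizations $Y(x,y)=u_x\cdot v_y$ in Euclidean space. We use these standard facts. The function $\gamma_2$ is a norm, and it is submultiplicative under entrywise products. It does not increase when rows or columns are repeated or multiplied by numbers in $[-1,1]$. It is at most $1$ for the indicator of an equivalence relation. It is bounded for bounded matrices with boundedly many distinct rows, or with boundedly many nonzero entries in each row. Finally, $|\langle A,Y\rangle|\le m\|A\|_{\mathrm{op}}\gamma_2(Y)$ for $m\times m$ matrices.

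Define $\Delta'$ like $\Delta$ for $f=f_{\Phi,\beta}$, except that the edge is added even if it is a loop or a parallel edge. For given $x$, the expected number of $y$ with $\Delta'(x,y)\ne\Delta(x,y)$ is at most $\chi+\kappa\chi^2=O(1/\epsilon)$. The entries of $W$ and $\Pi$ are $O(\epsilon^{12})$, so we may replace $\Delta$ by $\Delta'$ in Proposition~\ref{prop:main}. We will show that, for every $\Gamma$,
\begin{equation}\label{eq:approx}
\text{$\Delta'$ is entrywise within $\epsilon^3$ of a matrix $Y$ with }\gamma_2(Y)\le\epsilon^{-O(1)}\,.
\end{equation}
With~\eqref{eq:gap}, this gives $\E\langle W-\Pi,X\rangle=o(\epsilon^2dn)$, and integrating along $\alpha+\alpha'=a$ proves the lemma.

Let $K=K(\Gamma)$. A \emph{location} is an edge of $K$ or a vertex of $K$ of degree at least 3. If the blob of $x$ lies in a component with a cycle, its \emph{root} is the nearest vertex of the 2-core, and $\xi(x)$ is the location containing the root.

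Suppose first that $\xi=\xi(x)$ and $\xi'=\xi(y)$ are defined and distinct. The new kernel $K'$ joins $\xi$ to $\xi'$, subdividing them if they are edges; for a ring we use its existing vertex. Then $Z(\xi,\xi')=e^{-\beta\Delta'(x,y)}$ is the average of
\[
\psi_\omega(\xi,\xi')=\sum_{\omega'}e^{-\beta[\Phi(S(K',\omega'))-\Phi(S(K,\omega))]}
\]
with respect to the Gibbs measure on colorings $\omega$ of $K$. The sum is over the extensions $\omega'$ of $\omega$ to the at most two new vertices. Set $\psi_\omega=Z=1$ on the diagonal. All entries lie in $[1/C,C]$, where $C=C(r,k,\beta)$.

The \emph{neighborhood} of a location is the ball of radius $2r+2$ in $K^\flat$ around those of its vertices that belong to $K^\flat$. Its \emph{type} records this colored neighborhood, with the position of the location marked, and whether the location is a ring, another edge, a vertex of degree 3 or a vertex of higher degree. There are boundedly many types, and each neighborhood meets boundedly many others. If the neighborhoods of $\xi$ and $\xi'$ are disjoint, then $S(K',\omega')-S(K,\omega)$ depends only on the two types and the new colors.

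Therefore $\psi_\omega$ is the sum of a matrix with boundedly many distinct rows and one with boundedly many nonzero entries in each row. So $\gamma_2(\psi_\omega)=O(1)$, and by convexity $\gamma_2(Z)=O(1)$. Truncate the entrywise series $\log Z=\log C-\sum_{j\ge1}(1-Z/C)^j/j$ after $O(\log(1/\epsilon))$ terms. This proves~\eqref{eq:approx} for the part of $\Delta'$ supported on these pairs.

For all other pairs, $\Delta'(x,y)=0$ unless $x$ and $y$ lie in the same tree component or have the same location. In the first case a ring is added. In the second, $K'$ is determined by $\xi(x)$, by whether $x$ and $y$ have the same root, and by whether they lie in the same component of $\Gamma$ minus its 2-core. This part of $\Delta'$ is thus a sum of four terms, each a bounded function of $x$ times the indicator of an equivalence relation. Its $\gamma_2$ norm is $O(1)$.
\end{proof}

The case $k=1$ of the lemma covers the function $\df$. With Lemma~\ref{lem:count}, it gives $\E\df(K(\Gamma_i))\le CN/\sqrt M+o(N)$ for $i=0,1$. In particular, both kernels have $O(N)$ vertices in expectation. For general $k$ and $0\le\Phi\le N$, Lemmas~\ref{lem:count}, \ref{lem:gibbs} and~\ref{lem:end} now yield
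\[
|\E f_\Phi(K(\cG_p))-\E f_\Phi(\cK_N)|\le C(M^{-1/2}+\beta^{-1})N+o(N)\,,
\]
with $C$ independent of $M$ and $\beta$. So the left-hand side is $o(N)$. By bounded differences the two variables have variances $O(n)$ and $O(N)$, so they differ by $o(N)$ w.h.p.

Let $z$ be a distribution on colored balls of maximum degree at most 3. Take $\Phi$ to be the $\ell_1$ distance from the vector of ball counts to $Nz$, truncated at $N$. W.h.p.\ $K(\cG_p)$ has $N+o(N)$ vertices, and passing to $K(\cG_p)^\flat$ changes $o(N)$ balls. Hence the truncated $\ell_1$ distances from $z$ to $\cQ_{r,k}(K(\cG_p))$ and to $\cQ_{r,k}(\cK_N)$ differ by $o(1)$ w.h.p. Letting $z$ range over an arbitrarily fine finite net completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:coupling}}
For (i), take $\ell=\lceil\sqrt{\epsilon^{-1}\log n}\,\rceil$. Then $\ell\epsilon\to0$ and $\ell/\log n\to\infty$, so by~\eqref{eq:gap} Corollary~\ref{cor:tv} applies. With Lemma~\ref{lem:count}, it gives a coupling in which the expectations of $\dist(K(\cG_p),K(\Gamma_1))$ and of $\df(K(\Gamma_1))$ are at most $CN/\sqrt M+o(N)$. Apply Lemma~\ref{lem:end}, and let $M\to\infty$ slowly.

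For (ii), put $L=\sqrt{\epsilon\log n}$. By Lemma~\ref{lem:count}, the 2-core of $\cG_p$ has at most $L\epsilon^2n$ edges w.h.p. By Theorem~\ref{thm:lg} and the expansion of $\cK_N$, all but $o(N)$ vertices of the kernel lie in one component. The host has at most $ne^{O(L\epsilon^2n)}$ connected subgraphs with at most $L\epsilon^2n$ edges. This number is $N^{o(N)}$, since $\log N\asymp\log n$. So w.h.p.\ $K(\cG_p)$ is within distance $o(N)$ of a deterministic family of $N^{o(N)}$ multigraphs, each with at most $2N$ vertices and $2N$ edges.

Fix a member $K$ of this family. If $\dist(\cK_N,K)\le N/3$, then a partial injection from $V(\cK_N)$ to $V(K)$ maps at least $7N/6$ edges of $\cK_N$ to distinct edges of $K$. There are $N^Ne^{O(N)}$ choices for the injection and for these edges of $K$. Each choice is realized with probability at most $N^{-7N/6}e^{O(N)}$. A union bound over the family finishes the proof.\qed

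\section{The hypercube}\label{sec:cube}

We use the following known facts. Here $\cC_v$ is the cluster of $v$ and $\cC_{\max}$ is the largest cluster.
\begin{enumerate}[(a)]
\item $p_cq=1+O(d^{-2})$. Moreover, for some $T=\Theta(d\log d)$, the vertex transition probabilities of the non-backtracking walk satisfy $\frac12(\mathbf p^T(u,v)+\mathbf p^{T+1}(u,v))\le(1+o(1))/n$ uniformly. See~\cite[\S1]{HN}.
\item If $n^{-1/3}\ll\delta\ll1$, then at $(1-\delta)p_c$ we have $\E|\cC_v|\sim1/\delta$ \cite[Theorem~1.1]{BCHSS}.
\item For such $\delta$, at $(1+\delta)p_c$ we have $\E|\cC_v|\sim4\delta^2n$, and $|\cC_{\max}|/(2\delta n)\to1$ in probability \cite[Theorem~1.1]{HN}.
\item In any finite graph with independent edges, let $m$ be the least integer with $\P(|\cC_{\max}|\ge m)\le1/e$. Then $\P(|\cC_v|\ge xm)\le Ce^{-cx}\,\P(|\cC_v|\ge m)$ for all $x\ge1$, with universal constants $C,c>0$ \cite[\S2]{Hutchcroft}.
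\end{enumerate}

\subsection{Basic estimates}
Take $\ell=T+3$, $R=2\ell$ and $W=\frac12(P^{T+1}+P^{T+2})$. By (a), condition~\eqref{eq:scales} holds. Since $P^{j+1}(h,h')\le dq^{-2}\,\mathbf p^j(h^+,h'^-)$, the entries of $W$ are at most $(1+o(1))/(dn)$. As $W$ is stochastic, the hypothesis of Corollary~\ref{cor:tv} holds.

The largest $j$-step transition probability of simple random walk is non-increasing in $j$, and is $O(d^{-j/2})$ for each fixed $j$. Also $j^5(d/q)^j\le d^{O(1)}$ for $j\le2R$. So the terms in~\eqref{eq:cycles} beyond a large constant index are negligible. As there are no triangles, the two sums are $O(1)$ and $O(d^{-2})$, and~\eqref{eq:cycles} holds. Finally, $\kappa\sim M\epsilon$, and $\chi\sim1/((M-1)\epsilon)$ by (b).

Call the cluster $\cC_v$ of $v$ in $\Omega$ \emph{major} if it has at least $\epsilon^{-2}$ vertices, or if it contains a cycle that is heavy or has a distant edge.

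\begin{claim}\label{clm:cube}
For large $d$, we have $\P(\cC_v\text{ is major})\le11\epsilon$ and $\E\min(|\cC_v|,x)=O(1/\epsilon+\epsilon x)$. Moreover, \eqref{H1}--\eqref{H3} hold.
\end{claim}
\begin{proof}
Let $\P_-$ be the law of $\Omega$ when the probability of being old is lowered to $p_0-2\epsilon p$ and the intensities of new edges are unchanged. By (b), the expected blob size becomes $\chi_-\sim1/((M+1)\epsilon)$. Splitting paths at their new edges and using BK, we get $\E_-|\cC_v|\le\chi_-/(1-\kappa\chi_-)\sim1/\epsilon$.

We compare the two laws by relative entropy, an idea taken from~\cite{DM,Hutchcroft2}. Exploring $\cC_v$ tests at most $d|\cC_v|$ edges for being old, and each test contributes at most $(2\epsilon p)^2/(p_0(1-p_0))$. So the relative entropy of the exploration under $\P_-$ with respect to $\P$ is at most $(4+o(1))\epsilon$. For an event $A$ determined by the cluster, this entropy bounds $(\sqrt{\P(A)}-\sqrt{\P_-(A)})^2$. Hence
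\begin{equation}\label{eq:entropy}
\P(A)\le2\P_-(A)+(8+o(1))\epsilon\,.
\end{equation}
Summing over the events $\{|\cC_v|\ge j\}$ gives the bound on $\E\min(|\cC_v|,x)$.

A \emph{stem} is a path consisting either of $T$ non-distant edges, or of fewer such edges followed by one distant edge (which may close a cycle). By (a), the expected number of stems between two given vertices is at most $4/n$. Every far path or cycle begins with a stem. So by BK, under either law, a far $u$--$v$ path exists with probability at most $4\E|\cC_v|/n$, and the same holds for a far cycle through $v$. A near heavy cycle through $v$ has probability $O(\epsilon^3)$, by~\eqref{eq:cycles}. Therefore
\[
\P_-(\cC_v\text{ is major})\le\E_-|\cC_v|\,\big(\epsilon^2+O(1/(\epsilon n))+O(\epsilon^3)\big)\le(1+o(1))\epsilon\,.
\]
With~\eqref{eq:entropy}, this proves the first bound, and hence~\eqref{H1}.

By Markov's inequality, the quantity $m$ in (d) is $O(\epsilon n)$. So (d) gives, for $j=1,2$,
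\[
\E|\cC_v|^j=O\big(\E\min(|\cC_v|,m)^j\big)=O(\epsilon^{j+1}n^j)\,.
\]
The case $j=1$ yields~\eqref{H2}. In~\eqref{H3}, consider the three legs from $u,v,w$ to their median in the tree. At least two of them begin with stems, since otherwise two legs would form a near path. The rest of the tree joins the ends of these two stems to the third vertex. So the probability is at most $3(4/n)^2\E|\cC_v|^2=O(\epsilon^3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}

\begin{claim}\label{clm:rank}
For fixed $M$, $\rk(\Gamma_0)/N\to\frac12$ in probability.
\end{claim}
\begin{proof}
Take $\alpha=\sigma a$ and $\alpha'=0$, where $\sigma\in[0,1]$. The clusters $\cC$ of $\Omega$ are then those of percolation at $(1+(u+o(1))\epsilon)p_c$, where $u=1-M+M\sigma$. Put $Y=n^{-2}\sum_\cC|\cC|^2$. By (c), $Y/\epsilon^2\to4u^2$ in $L^1$ if $u>0$. By monotonicity, $Y/\epsilon^2\to0$ in $L^1$ if $u\le0$, and $\E Y=O(\epsilon^2)$ uniformly in $\sigma$.

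Fix $\theta>0$ and let $g(\sigma)=\E e^{-\theta\rk(\Gamma)/N}$. Apply Proposition~\ref{prop:main} to the Lipschitz function $Ne^{-\theta\rk/N}$. As in Corollary~\ref{cor:tv}, we may replace $W$ by $\Pi$. By Claim~\ref{clm:basic}(iii) with $j=1$, we may drop the indicator in $X$, since $d\to\infty$. A new edge raises the rank exactly when its ends lie in one cluster, in blobs that are neither equal nor adjacent. The expected fraction of pairs in equal or adjacent blobs is $O(1/(\epsilon n))=o(\epsilon^2)$. Hence, with $u_+=\max(u,0)$,
\[
g'(\sigma)=-\frac{\theta\,adn}{2N}\,\E\big[Ye^{-\theta\rk(\Gamma)/N}\big]+o(1)=-\tfrac32\theta Mu_+^2\,g(\sigma)+o(1)\,,
\]
where the error is bounded and tends to $0$ for each $\sigma$. Since $g(0)=1$ and $\int_0^1Mu_+^2\,d\sigma=\frac13$, we get $g(1)\to e^{-\theta/2}$ for every $\theta>0$.
\end{proof}

\begin{claim}\label{clm:cubic}
The kernel $K(\Gamma^*)$ has $O_\P(\log N)$ components. Moreover, let $Q$ be the sum of $(\deg-3)_+$ over its vertices. For every $\delta>0$ and all large enough $M$, we have $\limsup_{d\to\infty}\P(Q>\delta N)\le\delta$.
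\end{claim}
\begin{proof}
An edge lies in the 2-core of $\Gamma^*$ only if, without it, its ends are connected or lie in two components that both have cycles. By the Mecke formula, Claim~\ref{clm:basic}(ii), Claim~\ref{clm:cube} and BK, the 2-core has $O(\kappa n\epsilon^2)=O(N)$ edges in expectation. Given its degrees, it is a uniform pairing. Expose it one component at a time. When $i$ pairs remain, the next one completes a component with probability at most $1/(2i-1)$. This gives the first assertion.

For a blob $A$, call a component of $\Gamma^*-A$ \emph{minor} if it is a tree covering fewer than $\epsilon^{-2}$ vertices of $\cG$. Let $X_A$ count the edges from $A$ to the components that are not minor. Let $Y_A$ count the loops at $A$ and the pairs of edges from $A$ to a common minor component. The degree of $A$ in the 2-core is at most $X_A+2Y_A$, so
\[
Q\le\sum_A\binom{X_A}4+2\sum_AY_A\,.
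\]
With $\Lambda=O_\P(1)$ as in Lemma~\ref{lem:end}, the expectation of $\sum_AY_A$ given the old edges is at most
\[
\Lambda+\frac{\Lambda\kappa}n\sum_v\E\big[\min(|\cC_v|,\epsilon^{-2})\bigm|\text{old edges}\big]\,.
\]
This is $O_\P(1)$ by Claim~\ref{clm:cube}.

Let $\mathcal E$ be the event that at most $L\epsilon n$ vertices lie in major clusters, so that $\P(\mathcal E)\ge1-11/L$. On $\mathcal E$, the components of $\Gamma^*-A$ that are not minor cover at most $L\epsilon n$ vertices. Given the old edges and a graph $\Gamma^*-A$ with this property, $X_A$ is Poisson with mean at most $\kappa|A|L\epsilon$. By the tree-graph inequality~\cite{AN}, the third moment of the size of the blob of a vertex is at most $3\chi^5$. Hence
\[
\E\Big[\sum_A\binom{X_A}4;\mathcal E\Big]\le(\kappa L\epsilon)^4\,\E\sum_A|A|^4\le3n(\kappa L\epsilon)^4\chi^5\le\frac{CL^4N}M\,,
\]
with $C$ absolute. Take $L=M^{1/8}$ and apply Markov's inequality.
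\end{proof}

By Corollary~\ref{cor:tv}, Lemma~\ref{lem:end} and Claim~\ref{clm:rank}, $\rk(\Gamma^*)/N\to\frac12$ in probability. As $K(\Gamma^*)$ has few components, the sum of $\deg-2$ over its vertices is $N+o(N)$ w.h.p. Hence $\df(K(\Gamma_1))\le CQ+o(N)$ w.h.p., with $C$ absolute. Now fix $\delta>0$. By Claim~\ref{clm:cubic}, Lemma~\ref{lem:end} and Corollary~\ref{cor:tv}, for all large $M$ and then all large $d$ there is a coupling with $\P(\dist(K(\Gamma_0),\cK_N)>\delta N)\le\delta$. Letting $M\to\infty$ slowly proves the theorem.\qed

\section{Separators and treewidth}\label{sec:tw}

For fixed supercritical $p$, it was shown in~\cite{KLS} that the giant of a percolated high-girth expander has no sublinear separator, so its treewidth is linear. Theorem~\ref{thm:lg} identifies the treewidth asymptotically as $\epsilon\to0$. The answer does not depend on the expansion constant of the host.

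\begin{corollary}\label{cor:tw}
Under~\eqref{eq:setting}, w.h.p.\ $\tw(\cG_p)=(1+o(1))\,\E\tw(\cK_N)$.
\end{corollary}
\begin{proof}
Passing to the kernel changes the treewidth by at most 2. Also, $\tw(\cK_N)$ is concentrated by bounded differences, and it has order $N$ because $\cK_N$ is an expander w.h.p. By Theorem~\ref{thm:lg}, it therefore suffices to show that $\tw(K')\le\tw(K)+o(N)$ whenever $K$ and $K'$ are local--global equivalent, have bounded degrees, and have $N+o(N)$ vertices each.

Let $w=\tw(K)$ and fix $\delta>0$. Take a tree decomposition of $K$ in which all bags have size $w+1$ and adjacent bags share $w$ vertices~\cite{Bodlaender}. Its tree has at most $|V(K)|$ nodes. Split the edges of this tree into $O(1/\delta)$ subtrees with at most $\delta N$ edges each. Replace each subtree by a star, whose center carries the union of its bags and whose leaves are the nodes it shares with other subtrees. We obtain a decomposition of width at most $w+\delta N$ on a tree with $O(1/\delta)$ nodes.

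Color each vertex of $K$ by the set of nodes whose bags contain it. This uses boundedly many colors, so $K'$ has a coloring with asymptotically the same distribution of balls of radius 1. It defines bags in $K'$ of size at most $w+\delta N+o(N)$. All but $o(N)$ vertices of $K'$ are colored by a nonempty subtree that meets the color of each neighbor. Placing the exceptional vertices in every bag gives a tree decomposition of $K'$ of width at most $w+\delta N+o(N)$. As $\delta$ was arbitrary, the corollary follows.
\end{proof}

\end{document}
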